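\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lI}{\mathbb{I}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lF}{\mathbb{F}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\An}{{\vec{A}_n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
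\DeclareMathOperator{\Pic}{Pic}

\title[Rigidity of universal tilting modules]{Rigidity of universal tilting modules for Dynkin quivers of type~$A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth and \v{S}\v{t}ov\'{\i}\v{c}ek showed that the reflection, Coxeter, and Serre functors of Dynkin quivers of type~$A$ are given, in every stable derivator, by invertible spectral bimodules, and that the spectral Picard groupoid of these quivers admits a split epimorphism to the derived Picard groupoid over any field. We give a short proof of these results. It rests on the fact that an invertible bimodule is determined by its values on the indecomposable projectives. The comparison of Serre and Nakayama functors, the fractionally Calabi--Yau property, and the splitting then become calculations with objects, and no mesh categories are needed.

A brief additional argument shows that the split epimorphism is an isomorphism. This answers a question left open in their paper.
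\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Over a field $k$, the symmetries of the derived category of an $A_n$-quiver are classical. The reflection functors of Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev \cite{BGP} induce derived equivalences between all orientations \cite{Hap}. Reflecting once at each vertex gives the Coxeter functor, whose suspension is the Serre functor. The Serre functor and the suspension generate the derived Picard group, as was shown by Miyachi and Yekutieli \cite{MY}.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS16} discovered that this picture lifts to the sphere spectrum, and from there to every stable derivator~$\D$. Their main result consists of the following statements, in which $Q$ is an $A_n$-quiver with any orientation.
\begin{enumerate}
\item The reflection functors, the (partial) Coxeter functors, and the Serre functor $S$ on $\D^Q$ are equivalences. They are tensor products with explicit invertible spectral bimodules, the \emph{universal tilting modules}, which do not depend on $\D$ and which induce the classical tilting complexes over a field (Theorems~\ref{thm:reflection} and~\ref{thm:serre}).
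\item The bimodule of $S$ is the dual $D_Q$ of the identity bimodule, so that $S$ is the Nakayama functor (Theorem~\ref{thm:serre}).
\item There is a natural isomorphism $S^{n+1}\cong\Sigma^{n-1}$ on $\D^Q$ (Theorem~\ref{thm:CY}).
\item For every field $k$ the homomorphism $\Pic_{\Sp}(Q)\to\Pic_{\D_k}(Q)$ from the spectral to the derived Picard group is a split epimorphism, and likewise for the Picard groupoids spanned by all quivers of type~$A$ (Theorem~\ref{thm:split}).
\end{enumerate}
The aim of this paper is to give a simpler proof of these four statements, in the same generality. The theory of Yoneda bimodules and of higher triangulations, which is also developed in \cite{GS16}, is not considered here.

The proof in \cite{GS16} extends each representation to a coherent Auslander--Reiten quiver, a diagram on an infinite mesh category, and identifies $\Sigma$ and $S$ with symmetries of that category. Statement (ii) is then obtained by computing a coend for the linear orientation and transporting the result with a duality calculus for bimodules, while (iv) relies on the presentation of the derived Picard group in \cite{MY}. More recently, S\'anchez \cite{San} constructed coherent Auslander--Reiten diagrams for all finite acyclic quivers in stable $\infty$-categories and, again using \cite{MY}, extended the statement about Picard groups to all trees. For further constructions of abstract reflection functors see \cite{GS18,DJW}.

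We replace the mesh category by a rigidity theorem (Theorem~\ref{thm:rigid}): two invertible bimodules are isomorphic as soon as they have isomorphic values on each of the $n$ projectives. The reason is elementary. The morphisms between two adjacent projectives form a free module of rank one, so that arbitrary isomorphisms between the values are compatible with the arrows up to units. Since $Q$ is a tree, the units can be absorbed, and since $Q$ has no relations, there are no higher coherences to check. After this, (ii) follows by tracing a projective through $n$ reflections, (iii) by moving an interval $n+1$ times, and (iv) by counting intervals. The only Kan extensions to be computed add a single square or zero objects to a finite poset. Apart from the general formalism of derivators and bimodules, which is needed to state the results, we quote only the list of indecomposables over a field. In particular, the calculation in \cite{MY} is not assumed.

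Over a field, the idea of testing isomorphisms of functors on projectives is well known. It is behind the results on trees in \cite{MY}, and it was used for fractionally Calabi--Yau algebras by Herschend and Iyama \cite[\S4]{HI} and by Rognerud \cite[\S3]{Rog}. Our contribution is to run it over the sphere spectrum, where the resulting isomorphisms of bimodules apply to all stable derivators at once.

The method also gives more. It is asked in \cite[\S12]{GS16} whether the epimorphisms in (iv) are isomorphisms, and we show that they are (Theorem~\ref{thm:iso}). We are not aware of an earlier answer. The proof of (i)--(iv) does not depend on this addition.

The sections are organized as follows. In \S\ref{sec:review} we collect the background, and in \S\ref{sec:rigid} we prove the rigidity theorem. Reflection functors and their bimodules are constructed in \S\ref{sec:reflection}. Coxeter and Serre functors are the subject of \S\ref{sec:serre}. Finally, in \S\ref{sec:picard} we compare the Picard groupoids.

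\section{Review of stable derivators and bimodules}\label{sec:review}

In this section we fix notation and list the general facts which are used without proof.

Our conventions on derivators are those of \cite{Gro}. Thus $\D(A)$ is the category of coherent diagrams of shape $A$, the shifted derivator is $\D^A=\D(A\times-)$, a functor $u\colon A\to B$ induces adjunctions $u_!\dashv u^*\dashv u_*$, and $X_a=a^*X$ is the value of $X$ at $a$. A derivator is \textbf{stable} if it is pointed and its cartesian and cocartesian squares coincide. We use the following facts and their duals \cite[\S1]{Gro}.
\begin{itemize}
\item[(K1)] Right Kan extensions are computed pointwise as limits over slice categories. A limit is unchanged if the diagram is restricted along a left adjoint.
\item[(K2)] If $u\colon A\to B$ is fully faithful, then so is $u_*$. A diagram $Y$ lies in its essential image if and only if $Y\to u_*u^*Y$ is invertible at the objects outside $A$. If $u$ is a sieve and $\D$ is pointed, this means that $Y$ vanishes outside $A$.
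\end{itemize}

Throughout, $\V$ is either the derivator $\Sp$ of spectra or the derivator $\D_k$ of complexes over a field $k$. We write $\lS$ for its monoidal unit and $R=\Hom(\lS,\lS)$, so that $R=\lZ$ or $R=k$. The categories $\V(A)$ are $R$-linear and triangulated.

A \textbf{bimodule} is an object of $\V(B\times A\op)$. Bimodules are the $1$-cells of a bicategory, with composition the canceling tensor product $\otimes_{[A]}$ and with identities $\lI_A\in\V(A\times A\op)$ \cite[Theorem~5.9]{GPS}. Every stable derivator is a module over $\Sp$ \cite[Appendix~A.3]{CT}, and $\V$ is a module over itself. For a $\V$-module $\D$ there are morphisms
\[
\otimes_{[A]}\colon\V^{B\times A\op}\times\D^A\to\D^B
\]
which preserve colimits in each variable, commute with restriction in $B$, and come with natural isomorphisms
\[
\lI_A\otimes_{[A]}X\cong X,\qquad (N\otimes_{[B]}M)\otimes_{[A]}X\cong N\otimes_{[B]}(M\otimes_{[A]}X);
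\]
see \cite[\S5]{GPS} and \cite[\S4]{RS}. In particular, $\Sigma$ can be moved across tensor products. We usually drop the subscript $[A]$.

Consider the quivers obtained by orienting the lines $1-2-\cdots-n$, $n\geq1$. They are the objects of the \textbf{Picard groupoid} $\Pic_\V$, whose morphisms $Q\to Q'$ are the isomorphism classes of invertible bimodules in $\V(Q'\times Q\op)$. The automorphism group of $Q$ is the \textbf{Picard group} $\Pic_\V(Q)$. For $\V=\D_k$ we have $\V(Q)\simeq D(kQ)$, the product $\otimes_{[Q]}$ is the derived tensor product over $kQ$, and $\Pic_{\D_k}(Q)$ is the derived Picard group. There is a colimit preserving, monoidal morphism $k\otimes-\colon\Sp\to\D_k$ which sends a spectrum $E$ to a complex with homology $H_*(E;k)$ \cite{Shi}. It preserves identity bimodules and canceling tensor products, and hence induces a functor $\Pic_{\Sp}\to\Pic_{\D_k}$.

We regard an $A_n$-quiver $Q$ as a poset, with $a\leq b$ if there is a path from $a$ to~$b$. The \textbf{projective} $P_a=a_!\lS$ and the \textbf{injective} $I_a=a_*\lS$ in $\V(Q)$ are constant with value $\lS$ on $\{x\geq a\}$ and on $\{x\leq a\}$, respectively, and vanish elsewhere. By adjunction, for $a\leq b$ there are isomorphisms
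\begin{equation}\label{eq:hom}
\Hom(P_b,P_a)\cong R\qquad\text{and}\qquad\Hom(I_b,I_a)\cong R,
\end{equation}
given by evaluation at $b$ and at $a$, respectively.

The \textbf{columns} of $M\in\V(Q'\times Q\op)$ are the objects $M^a=M(-,a)\in\V(Q')$. Each arrow $a\to b$ of $Q$ induces a structure map $M^b\to M^a$. The bimodule $\lI_Q$ is constant with value $\lS$ on the cosieve $\{(x,a)\mid x\geq a\}$ and zero elsewhere. Taking its $\lS$-dual and exchanging the variables gives the \textbf{duality bimodule} $D_Q$, which is constant with value $\lS$ on the sieve $\{(x,a)\mid x\leq a\}$ and zero elsewhere. The \textbf{Nakayama functor} is $D_Q\otimes-$. We have
\begin{equation}\label{eq:columns}
\lI_Q^a\cong P_a,\qquad D_Q^a\cong I_a,\qquad M^a\cong M\otimes P_a.
\end{equation}
The last isomorphism comes from $M\cong M\otimes\lI_Q$ and is therefore compatible with the structure maps.

\section{Rigidity of invertible bimodules}\label{sec:rigid}

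In this section we show that invertible bimodules are determined by their columns. We begin with a standard property of diagrams on free categories (compare \cite{Hel,Cis}), and include its proof.

\begin{lem}\label{lem:lift}
Let $\cM$ be a model category and let $Q$ be a finite quiver without oriented cycles. Two objects of $\Ho(\cM^Q)$ are isomorphic if their underlying diagrams $Q\to\Ho(\cM)$ are isomorphic.
\end{lem}

\begin{proof}
Represent the first object by a projectively cofibrant diagram $X$, so that the maps $\coprod_{b\to a}X_b\to X_a$, indexed by the arrows ending at $a$, are cofibrations. Represent the second by a pointwise fibrant diagram $Y$, and let $(\varphi_a)$ be an isomorphism of underlying diagrams. We choose representatives $f_a\colon X_a\to Y_a$ of the $\varphi_a$ which commute strictly with the arrows, by induction along $Q$. Suppose that $f_b$ has been chosen for all arrows $b\to a$, and let $g$ represent $\varphi_a$. The restriction of $g$ to $\coprod_{b\to a}X_b$ is homotopic to the map with components $X_b\xrightarrow{f_b}Y_b\to Y_a$. By homotopy extension, $g$ is homotopic to a map $f_a$ whose restriction is equal to it. The resulting $f\colon X\to Y$ is a pointwise weak equivalence.
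\end{proof}

\begin{defn}
Let $Q,Q'$ be quivers of type $A$. A bimodule $M\in\V(Q'\times Q\op)$ is \textbf{primitive} if for every arrow $a\to b$ of $Q$ the structure map $M^b\to M^a$ is a basis of the $R$-module $\Hom(M^b,M^a)$.
\end{defn}

\begin{egs}\label{egs:primitive}
\leavevmode
\begin{enumerate}
\item The bimodules $\lI_Q$ and $D_Q$ are primitive by \eqref{eq:hom}, since their structure maps $P_b\to P_a$ and $I_b\to I_a$ are invertible at $b$ and at $a$, respectively.
\item Every invertible bimodule $M$ is primitive. Indeed, $M\otimes-$ is an $R$-linear equivalence which sends $P_b\to P_a$ to $M^b\to M^a$ by \eqref{eq:columns}.
\end{enumerate}
\end{egs}

\begin{thm}\label{thm:rigid}
Let $M,N\in\V(Q'\times Q\op)$ be primitive. If $M^a\cong N^a$ for every vertex $a\in Q$, then $M\cong N$. In particular, an element of $\Pic_\V(Q)$ which fixes each $P_a$ up to isomorphism is trivial.
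\end{thm}

\begin{proof}
Choose isomorphisms $\varphi_a\colon M^a\to N^a$. For an arrow $a\to b$, both composites in the square
\[
\xymatrix{
M^b\ar[r]\ar[d]_-{\varphi_b}&M^a\ar[d]^-{\varphi_a}\\
N^b\ar[r]&N^a
}
\]
are bases of $\Hom(M^b,N^a)$, so they differ by a unit of $R$. For $a=2,\ldots,n$ in turn, multiply $\varphi_a$ by the unit which makes the square of the edge between $a-1$ and $a$ commute. Then $M$ and $N$ have isomorphic underlying diagrams $Q\op\to\V(Q')$. Now apply Lemma~\ref{lem:lift} to the quiver $Q\op$ and the model category of $Q'$-shaped diagrams of spectra or of complexes.
\end{proof}

\section{Universal tilting modules for reflection functors}\label{sec:reflection}

In this section we construct the reflection functors, following \cite{GS18,GS16}, and show that they are given by invertible bimodules. Here $\D$ is an arbitrary stable derivator.

Let $a$ be a sink of the $A_n$-quiver $Q$, and let $Q'=\sigma_aQ$ be obtained by reversing the arrows at $a$. If $a=1$, attach an auxiliary vertex $0$ with an arrow $0\to a$, and if $a=n$, attach an auxiliary vertex $n+1$ with an arrow $n+1\to a$. In the resulting quiver $\bar Q$ the sink has two neighbours $b=a-1$ and $c=a+1$. Let $W$ be the poset generated by $\bar Q$ and a new element $a'$ with $a'<b$ and $a'<c$. It contains the square
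\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
a'\ar[r]\ar[d]&b\ar[d]\\
c\ar[r]&a.
}}
\end{equation}
Removing $a'$ from $W$ leaves $\bar Q$, and removing $a$ leaves $\sigma_a\bar Q$ with $a'$ in the role of~$a$. We thus have full embeddings $u\colon Q\to W$ and $u'\colon Q'\to W$ which agree away from~$a$. Let $\D^{W,\ex}\subseteq\D^W$ be spanned by the diagrams which vanish at the auxiliary vertices and make \eqref{eq:square} bicartesian.

\begin{prop}\label{prop:restriction}
The restrictions $u^*\colon\D^{W,\ex}\to\D^Q$ and $u'^*\colon\D^{W,\ex}\to\D^{Q'}$ are equivalences.
\end{prop}

\begin{proof}
By (K1) and (K2), restriction to $\bar Q$ identifies $\D^{\bar Q}$ with the diagrams $Y\in\D^W$ for which $Y_{a'}\to\lim_{x>a'}Y_x$ is invertible. For each $x>a'$ there is a largest element of the cospan $b\to a\leftarrow c$ which is $\leq x$, namely $a$ if $x=a$, and otherwise the neighbour of $a$ on the side of $x$. Hence the inclusion of the cospan into $\{x>a'\}$ is a left adjoint, and by (K1) the condition on $Y$ says that \eqref{eq:square} is cartesian. Since $Q$ is a cosieve in $\bar Q$, the dual of (K2) identifies $\D^Q$ with the diagrams on $\bar Q$ which vanish at the auxiliary vertices. This proves the claim for $u$. The claim for $u'$ is dual, because cartesian and cocartesian squares coincide.
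\end{proof}

\begin{defn}
The \textbf{reflection functors} are the mutually inverse equivalences
\[
s_a^+=u'^*(u^*)^{-1}\colon\D^Q\to\D^{Q'}\qquad\text{and}\qquad s_a^-=u^*(u'^*)^{-1}\colon\D^{Q'}\to\D^Q.
\]
Composites of reflection functors are called \textbf{partial Coxeter functors}.
\end{defn}

Thus $s_a^+$ replaces $X_a$ by the pullback of the two arrows ending at $a$, or by the fiber if there is only one. Over a field this is the derived reflection functor of \cite{BGP,Hap}. Exact morphisms of stable derivators commute with restrictions and preserve the conditions defining $\D^{W,\ex}$, so they commute with $s_a^\pm$.

\begin{thm}\label{thm:reflection}
Let $T_a^+=s_a^+(\lI_Q)\in\Sp(Q'\times Q\op)$ and $T_a^-=s_a^-(\lI_{Q'})\in\Sp(Q\times Q'{}\op)$. For every stable derivator there are natural isomorphisms
\[
s_a^+\cong T_a^+\otimes_{[Q]}-\qquad\text{and}\qquad s_a^-\cong T_a^-\otimes_{[Q']}-.
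\]
The bimodules $T_a^+$ and $T_a^-$ are inverse to each other, and the complexes $k\otimes T_a^\pm$ represent the derived reflection functors over $k$. Consequently, all partial Coxeter functors are given by invertible spectral bimodules.
\end{thm}

\begin{proof}
Choose $E\in\Sp^{W,\ex}(Q\op)$ with $u^*E\cong\lI_Q$, so that $u'^*E\cong T_a^+$. For $X\in\D^Q$, the morphism $-\otimes_{[Q]}X$ preserves colimits, hence zero objects and cocartesian squares. Therefore $E\otimes X$ lies in $\D^{W,\ex}$. Moreover, $u^*(E\otimes X)\cong\lI_Q\otimes X\cong X$, naturally in $X$. So $E\otimes-$ is a right inverse, and thus an inverse, of the equivalence $u^*$. It follows that
\[
s_a^+\cong u'^*(E\otimes-)\cong T_a^+\otimes-.
\]
The same argument applies to $s_a^-$. Taking $\D=\Sp$ gives $T_a^-\otimes T_a^+\cong s_a^-s_a^+(\lI_Q)\cong\lI_Q$, and similarly in the other order. Finally, $k\otimes-$ is exact and preserves identity bimodules. Hence $k\otimes T_a^\pm$ is the image of the $k$-linear identity bimodule under $s_a^\pm$, and the above argument, with $\D_k$ in place of $\Sp$, shows that it represents $s_a^\pm$.
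\end{proof}

\begin{rmk}
The recipe of applying a functor to the identity bimodule is taken from \cite[\S8]{GS16}. Because we only have to invert a restriction, no compatibility of tensor products with right Kan extensions has to be verified.
\end{rmk}

We need only the following values of $s_a^+$. The objects on the right-hand sides are formed with respect to $Q'$.

\begin{lem}\label{lem:values}
In $\Sp(Q')$ we have $s_a^+P_a\cong\Omega I_a$, and for $x\neq a$ we have $s_a^+P_x\cong P_x$ and $s_a^+I_x\cong I_x$.
\end{lem}

\begin{proof}
For $x\neq a$ the construction gives $x^*s_a^-\cong x^*$. Since $s_a^+$ is both left and right adjoint to $s_a^-$, passing to adjoints yields $s_a^+x_!\cong x_!$ and $s_a^+x_*\cong x_*$. The object $P_a$ is concentrated at the sink $a$. So $s_a^+P_a$ is also concentrated at $a$, with value the pullback $\Omega\lS$ of $0\to\lS\leftarrow0$. As $\{a\}$ is a sieve in $Q'$, (K2) gives $s_a^+P_a\cong a_*\Omega\lS\cong\Omega I_a$.
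\end{proof}

\section{Coxeter functors, Serre functors, and the Calabi--Yau relation}\label{sec:serre}

In this section we apply the rigidity theorem twice, first to identify the Serre functor and then to compute its $(n+1)$-st power.

\subsection{Serre functors are Nakayama functors}

An ordering $(a_1,\ldots,a_n)$ of the vertices of $Q$ is \textbf{admissible} if each $a_i$ is a sink of $\sigma_{a_{i-1}}\cdots\sigma_{a_1}Q$. Any ordering in which the target of each arrow precedes its source is admissible, so there is an admissible ordering starting with any given sink. The $n$ reflections reverse every arrow twice and hence lead back to $Q$. Similarly, one can reverse a single arrow $x\to y$ by reflecting, targets first, at all vertices on the side of $y$. Thus any two $A_n$-quivers are related by reflections at sinks. These observations go back to \cite{BGP}.

The \textbf{Coxeter functor} and the \textbf{Serre functor} of an admissible ordering are
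\[
\Phi^+=s_{a_n}^+\cdots s_{a_1}^+\colon\D^Q\to\D^Q\qquad\text{and}\qquad S=\Sigma\Phi^+.
\]
The Coxeter functor $\Phi^-=s_{a_1}^-\cdots s_{a_n}^-$ is the inverse of $\Phi^+$. By Theorem~\ref{thm:reflection}, $\Phi^+$ is given by the invertible spectral bimodule $C=T_{a_n}^+\otimes\cdots\otimes T_{a_1}^+$.

\begin{thm}\label{thm:serre}
For every admissible ordering, $\Sigma C\cong D_Q$ in $\Sp(Q\times Q\op)$. Hence $D_Q$ is invertible, and for every stable derivator $\D$ there are natural isomorphisms
\[
S\cong D_Q\otimes-,\qquad\Phi^+\cong\Omega D_Q\otimes-,\qquad\Phi^-\cong\Sigma D_Q^{-1}\otimes-
\]
of morphisms $\D^Q\to\D^Q$. In particular, these functors do not depend on the ordering.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:values} to $P_{a_i}$. The first $i-1$ reflections send it to the projective at $a_i$, the next one turns it into $\Omega I_{a_i}$, and the remaining ones send this to the desuspended injective at $a_i$. So $\Sigma C$ has the same columns $I_a$ as $D_Q$. Both bimodules are primitive by Examples~\ref{egs:primitive}, and Theorem~\ref{thm:rigid} applies.
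\end{proof}

By its explicit description, $k\otimes D_Q$ is the vector space dual of $kQ$, which is the tilting complex of the classical Serre functor.

\begin{cor}\label{cor:commute}
If $a\in Q$ is a sink and $Q'=\sigma_aQ$, then $T_a^+\otimes D_Q\cong D_{Q'}\otimes T_a^+$.
\end{cor}

\begin{proof}
If $(a,a_2,\ldots,a_n)$ is admissible for $Q$, then $(a_2,\ldots,a_n,a)$ is admissible for~$Q'$. With $U=\Sigma T_{a_n}^+\otimes\cdots\otimes T_{a_2}^+$, the theorem gives $D_Q\cong U\otimes T_a^+$ and $D_{Q'}\cong T_a^+\otimes U$.
\end{proof}

\subsection{The fractionally Calabi--Yau property}

Let $\An=(1\to\cdots\to n)$. For $1\leq i\leq j\leq n$, the \textbf{interval} $[i,j]\in\V(\An)$ has the value $\lS$ at the vertices $i,\ldots,j$, joined by isomorphisms, and vanishes elsewhere. By Lemma~\ref{lem:lift} this description determines it up to isomorphism. Note that $P_i=[i,n]$ and $I_i=[1,i]$.

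\begin{lem}\label{lem:intervals}
In $\Sp(\An)$ we have $S[i,n]\cong[1,i]$, and $S[i,j]\cong\Sigma[i+1,j+1]$ for $j<n$.
\end{lem}

\begin{proof}
The first formula says $SP_i\cong I_i$. For $j<n$, a generator of $\Hom(P_{j+1},P_i)$ is invertible at $j+1,\ldots,n$ by \eqref{eq:hom}, so its cofiber is $[i,j]$. The exact equivalence $S$ sends it to a generator of $\Hom(I_{j+1},I_i)$. This is invertible at $1,\ldots,i$, so its fiber is $[i+1,j+1]$ and its cofiber is $\Sigma[i+1,j+1]$.
\end{proof}

\begin{thm}\label{thm:CY}
For every $A_n$-quiver $Q$ we have $D_Q^{\otimes(n+1)}\cong\Sigma^{n-1}\lI_Q$. Hence $S^{n+1}$ and $\Sigma^{n-1}$ are naturally isomorphic on $\D^Q$ for every stable derivator $\D$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:commute} we may assume that $Q=\An$. Lemma~\ref{lem:intervals} gives
\[
[i,n]\overset{S}{\longmapsto}[1,i]\overset{S^{n-i}}{\longmapsto}\Sigma^{n-i}[n-i+1,n]\overset{S}{\longmapsto}\Sigma^{n-i}[1,n-i+1]\overset{S^{i-1}}{\longmapsto}\Sigma^{n-1}[i,n].
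\]
Thus $S^{n+1}P_i\cong\Sigma^{n-1}P_i$ for all $i$, and Theorem~\ref{thm:rigid} applies.
\end{proof}

\section{Picard groupoids over spectra and over fields}\label{sec:picard}

In this section we compare $\Pic_{\Sp}$ with $\Pic_{\D_k}$ for an arbitrary field $k$.

Let $\cX_\V$ be the set of isomorphism classes of the objects $\Sigma^m[i,j]\in\V(\An)$, $m\in\lZ$. Such an object determines $m$, $i$, and $j$, so that $k\otimes-$ induces a bijection $\cX_{\Sp}\to\cX_{\D_k}$. We use the classical fact that $\cX_{\D_k}$ is the set of isomorphism classes of indecomposable objects in the bounded derived category of finite dimensional $k\An$-modules \cite{Gab,Hap}, that is, of indecomposable compact objects in $\D_k(\An)$. In particular, $\Pic_{\D_k}(\An)$ acts on $\cX_{\D_k}$.

\subsection{The split epimorphism}

Let $G\subseteq\Pic_{\Sp}(\An)$ be the subgroup generated by the bimodules $\Sigma\lI_\An$ and $D_\An$ of $\Sigma$ and $S$. By Lemma~\ref{lem:intervals} and Theorem~\ref{thm:CY} it acts on $\cX_{\Sp}$, and every orbit contains a projective. The bijection $\cX_{\Sp}\to\cX_{\D_k}$ is equivariant with respect to $k\otimes-\colon G\to\Pic_{\D_k}(\An)$.

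\begin{prop}\label{prop:G}
The homomorphism $k\otimes-\colon G\to\Pic_{\D_k}(\An)$ is an isomorphism.
\end{prop}

\begin{proof}
An element of the kernel acts trivially on $\cX_{\D_k}$ and hence on $\cX_{\Sp}$. It thus fixes all $P_i$ and is trivial by Theorem~\ref{thm:rigid}.

For surjectivity let $M\in\Pic_{\D_k}(\An)$. After multiplying $M$ by an element of the image, we may assume that $M\otimes P_n\cong P_i$ for some $i$. The elements $Y\in\cX_{\D_k}$ for which $\Hom(P_i,Y)=H_0(Y_i)$ is non-zero are the unshifted intervals containing $i$, and there are $i(n+1-i)$ of them. Since $M$ is an equivalence, $i(n+1-i)=n$, so $i=1$ or $i=n$. As $P_1=[1,n]\cong SP_n$, we may assume that $i=n$. Then $M$ permutes the intervals containing $n$, which are $P_1,\ldots,P_n$. We have $\Hom(P_j,P_l)\neq0$ if and only if $l\leq j$, so this permutation preserves the order and is the identity. By Theorem~\ref{thm:rigid}, $M$ is trivial.
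\end{proof}

\begin{thm}\label{thm:split}
For every field $k$ the functor $k\otimes-\colon\Pic_{\Sp}\to\Pic_{\D_k}$ has a section. In particular, $\Pic_{\Sp}(Q)\to\Pic_{\D_k}(Q)$ is a split epimorphism of groups for every Dynkin quiver $Q$ of type~$A$.
\end{thm}

\begin{proof}
The number of vertices of $Q$ is the rank of the Grothendieck group of compact objects in $D(kQ)$. Hence neither groupoid has morphisms between quivers of different sizes, and we may fix $n$. For each $A_n$-quiver $Q$ choose a morphism $T_Q\colon\An\to Q$ in $\Pic_{\Sp}$, for instance a product of reflection bimodules. Let $\rho\colon\Pic_{\D_k}(\An)\to G$ be the inverse of the isomorphism in Proposition~\ref{prop:G}. Sending $M\colon Q\to Q'$ to
\[
T_{Q'}\otimes\rho\big((k\otimes T_{Q'})^{-1}\otimes M\otimes(k\otimes T_Q)\big)\otimes T_Q^{-1}
\]
defines a functor $\Pic_{\D_k}\to\Pic_{\Sp}$ which is a section of $k\otimes-$.
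\end{proof}

This completes the proof of statements (i)--(iv) of the introduction.

\begin{rmk}
For $n\geq2$ we also recover the presentation of \cite{MY},
\[
\Pic_{\D_k}(\An)\cong G\cong\langle f,s\mid fs=sf,\ f^{n-1}=s^{n+1}\rangle,
\]
with $f$ and $s$ corresponding to $\Sigma$ and $S$. Indeed, the relations hold in $G$ and reduce every word to the form $f^ms^r$ with $0\leq r\leq n$. These elements are distinct in $G$, because the objects $S^rP_n$, $0\leq r\leq n$, are shifts of the distinct intervals $[n,n],[1,n],[1,1],\ldots,[n-1,n-1]$. For $n=1$ the Serre functor is trivial and $G\cong\lZ$.
\end{rmk}

\subsection{The kernel is trivial}

We conclude by showing that there are no further invertible spectral bimodules.

\begin{thm}\label{thm:iso}
For every field $k$ the functor $k\otimes-\colon\Pic_{\Sp}\to\Pic_{\D_k}$ is an isomorphism of groupoids.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:split} and its proof, it suffices to show that $\Pic_{\Sp}(\An)\to\Pic_{\D_k}(\An)$ is injective. We claim that every column $X=M\otimes P_b$ of an element $M\in\Pic_{\Sp}(\An)$ lies in $\cX_{\Sp}$.

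The object $X$ is compact because $P_b$ is. Evaluation at a vertex $x$ preserves compact objects, since its right adjoint $x_*$ preserves coproducts. So each $X_x$ is a finite spectrum. For every prime $p$ the bimodule $\lF_p\otimes M$ is invertible, and hence its column $\lF_p\otimes X$ is of the form $\Sigma^m[i,j]$. In particular, $H_*(X_x;\lF_p)$ has total dimension at most one for all $p$. By the universal coefficient theorem, the finitely generated group $H_*(X_x;\lZ)$ is free of rank at most one. By the Hurewicz and Whitehead theorems, $X_x$ is zero or a sphere. It follows that $m$, $i$, and $j$ do not depend on $p$, that $X_x\cong\Sigma^m\lS$ for $i\leq x\leq j$, and that $X_x=0$ otherwise. For $i\leq x<j$ the degree of $X_x\to X_{x+1}$ is non-zero modulo every prime, so it is $\pm1$. Thus $X\cong\Sigma^m[i,j]$, as claimed.

If now $k\otimes M$ is trivial, then $M\otimes P_b$ and $P_b$ have the same image under the bijection $\cX_{\Sp}\to\cX_{\D_k}$. Hence $M$ fixes every $P_b$, and it is trivial by Theorem~\ref{thm:rigid}.
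\end{proof}

\end{document}
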